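\documentclass[12pt,twoside]{amsart}

\usepackage[left=3.4cm,top=3.6cm,right=3.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}

\title[Maximal operators for cube skeletons]{A short proof of the sharp bounds for cube skeleton maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 42B25, 28A75}
\keywords{cube skeletons, maximal functions, H\"older's inequality}

\begin{document}

\begin{abstract}
Olivo and Shmerkin determined, up to a factor $\delta^{\varepsilon}$, the $L^p$ norm of the maximal operator associated to $\delta$-neighborhoods of $k$-skeletons of cubes in $\R^n$. We give a short, self-contained proof of their theorem, without the factor $\delta^\varepsilon$. The upper bound uses only the theorems of H\"older and Fubini, and the lower bound comes from a choice of $2n$ nested intervals.
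\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

The Hardy-Littlewood maximal operator, which averages over balls in $\R^n$, is bounded on $L^p$ for every $p>1$. When balls are replaced by spheres and $n\ge 2$, boundedness persists for $p>n/(n-1)$, by theorems of E.~Stein \cite{Stein76} and J.~Bourgain \cite{Bourgain86}. In particular, no null set contains a sphere around every point. Cubes behave differently: T.~Keleti, D.~Nagy and P.~Shmerkin \cite{KNS18}, in the plane, and R.~Thornton \cite{Thornton17}, in general, found null sets that contain the $k$-skeleton of a cube around every point of $[0,1]^n$, and computed the least possible box and packing dimensions of such sets.

A.~Olivo and P.~Shmerkin \cite{OS20} turned this into a nearly sharp estimate for a maximal operator at scale $\delta$. Their upper bound starts from Thornton's $(n,\ell)$-dimensional Lemma, a counting result proved by induction on the dimension and the Kruskal-Katona Theorem. The lemma drives an algorithm that selects one face from each skeleton. The operator is then discretized and linearized, and the estimate follows by duality, a computation of $L^m$ norms for integer $m$, a limit $m\to\infty$ and interpolation. The later off-diagonal estimates of Olivo \cite{Olivo19} and weighted estimates of Olivo and E.~Rela \cite{OR19} rest on the same selection and linearization. Recently D.~Menezes \cite{Menezes26}, working on finite configurations, gave an entropy proof of Thornton's lemma; this simplifies the first of these steps and leaves the others in place.

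Here we prove the theorem of Olivo and Shmerkin directly, with none of these steps. No result from the literature is assumed.

\subsection{Definitions and notation}

We fix integers $0\le k<n$ and a number $0<\delta<1$, and write
\[
\ell=n-k,\qquad e=(1,\ldots,1)\in\R^n .
\]
Cubes have sides parallel to the axes, $d$ is the distance given by the infinity norm, and $\LL_n$ is Lebesgue measure. For $I\subset\{1,\ldots,n\}$ we put $y_I=(y_i)_{i\in I}\in\R^I$. Positive constants $c_n,C_n$ depend only on $n$.

A $k$-face of the cube $x+[-r,r]^n$ is specified by a set $I$ of $\ell$ indices and signs $\sigma\in\{-1,1\}^I$. Its $\delta$-neighborhood is the box $S^{I,\sigma}_\delta(x,r)$ formed by the points $y$ with
\[
|y_i-(x_i+\sigma_i r)|<\delta\quad (i\in I),\qquad |y_i-x_i|<r+\delta\quad (i\notin I).
\]
For $1\le r\le 2$, this box has measure at least $\delta^\ell$ and lies in $x+(-3,3)^n$.

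\subsection{$k$-skeleton maximal function}

\begin{defn}[\cite{OS20}]
For $f\in L^1_{\rm loc}(\R^n)$, let
\[
M^k_\delta f(x)=\sup_{1\le r\le 2}\ \min_{I,\sigma}\ \frac{1}{\LL_n(S^{I,\sigma}_\delta(x,r))}\int_{S^{I,\sigma}_\delta(x,r)}|f(y)|\,dy .
\]
\end{defn}

As a supremum of continuous functions, $M^k_\delta f$ is Borel measurable. We denote by $\norm{M^k_\delta}_{L^p\to L^q}$ the supremum of $\norm{M^k_\delta f}_q/\norm{f}_p$ over $f\neq0$.

\begin{thm}\label{thm:main}
For all $0\le k<n$, $1\le p<\infty$ and $0<\delta<1$,
\[
c_n\,\delta^{\frac{k-n}{2np}}\le \norm{M^k_\delta}_{L^p\to L^p}\le C_n\,\delta^{\frac{k-n}{2np}}.
\]
\end{thm}

This contains \cite[Theorem 1.2]{OS20}, where the lower bound carries an extra factor $\delta^\varepsilon$ and a constant depending on $\varepsilon$.

For the upper bound we look only at faces through the two opposite vertices $x\pm re$. At each vertex, the geometric mean of $n$ face averages is controlled by the value of a single integrable function $F$. A power of $M^k_\delta f(x)$ is then at most $\delta^{-1}\int F(x+te)F(x-te)\,dt$, and this expression can be integrated exactly along any line parallel to $e$.

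Both ingredients have ancestors for finite sets. The integration along lines corresponds to the fact that $b$ points have at most $b^2$ midpoints, which is the starting point of \cite[Lemma 4.1]{KNS18}. The passage from faces to vertices by a projection inequality is due to Thornton \cite{Thornton17}, and Menezes \cite{Menezes26} carries it out with Shearer's inequality, a counterpart of Lemma \ref{lem:holder} below. These papers combine midpoint counts in $n$ independent directions. What we add is that the two ideas apply directly to functions, minimum included, and that one direction is enough once the centers are confined to a unit cube.

The example for the lower bound is a version of the digit construction in \cite[Lemma 4.3]{KNS18} and \cite[Lemma 2.1]{Thornton17}. In place of digits we use nested intervals, as in \cite[Proposition 3.1]{KNS18}, which adapts an argument of Davies, Marstrand and Taylor. The $\varepsilon$ disappears simply because we work at a single scale.

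\section{Proof of Theorem \ref{thm:main}}

\subsection{The lower bound}

\begin{prop}\label{prop:lower}
There is a set $E\subset\R^n$ with $\LL_n(E)\le C_n\delta^{\ell/(2n)}$ such that $M^k_\delta\1_E=1$ on $[0,1]^n$.
\end{prop}

\begin{proof}
Let $\eta=\delta^{1/(2n)}$ and
\[
D=\bigcup_{j=0}^{2n-1}\big\{t\in[-3,4]:\ d(t,\eta^j\Z)\le 2\eta^{j+1}\big\}.
\]
The $j$-th set is covered by at most $12\eta^{-j}$ intervals of length $4\eta^{j+1}$, so $\LL_1(D)\le 96n\eta$. Let $E$ consist of the points of $[-3,4]^n$ that have at least $\ell$ coordinates in $D$. Then $\LL_n(E)\le\binom{n}{\ell}7^k(96n\eta)^\ell\le C_n\delta^{\ell/(2n)}$.

Given $x\in[0,1]^n$, list the numbers $\pm x_1,\ldots,\pm x_n$ as $a_0,\ldots,a_{2n-1}$. We choose closed intervals $[1,2]=J_0\supset J_1\supset\cdots\supset J_{2n}$, with $J_j$ of length $\eta^j$, as follows: $J_j$ contains a point of $a_j+\eta^j\Z$, and we take $J_{j+1}\subset J_j$ containing that point. Any $r\in J_{2n}$ satisfies
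\[
d(r-a_j,\eta^j\Z)\le\eta^{j+1}\qquad(0\le j<2n).
\]
Each number $x_i\pm r$ lies in $[-2,3]$ and equals $\pm(r-a_j)$ for some $j$. Since $\delta\le\eta^{j+1}$, its $\delta$-neighborhood lies in $D$. Hence every box $S^{I,\sigma}_\delta(x,r)$ is contained in $E$, and $M^k_\delta\1_E(x)=1$.
\end{proof}

\subsection{An iterated H\"older inequality}

The next lemma is a case of Finner's extension \cite{Finner92} of the Loomis-Whitney inequality \cite{LW49}. We include the usual proof.

\begin{lemma}\label{lem:holder}
Suppose that each index in $\{1,\ldots,n\}$ belongs to exactly $\ell$ of the sets $I_1,\ldots,I_n\subset\{1,\ldots,n\}$. Then, for integrable $g_j\ge0$ on $\R^{I_j}$,
\[
\int_{\R^n}\prod_{j=1}^n g_j(y_{I_j})^{1/\ell}\,dy\le\prod_{j=1}^n\Big(\int_{\R^{I_j}}g_j\Big)^{1/\ell}.
\]
\end{lemma}

\begin{proof}
Integrate in $y_1$. Exactly $\ell$ factors involve this variable, so by H\"older's inequality the result is at most the same product with each of these $g_j$ replaced by $\int g_j\,dy_1$. Now do the same with $y_2,\ldots,y_n$ in turn.
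\end{proof}

\subsection{A bound along diagonal lines}

Let $H=\R^{n-1}\times\{0\}$, with its Lebesgue measure (a unit mass if $n=1$). The map $(x,s)\mapsto x+se$ from $H\times\R$ to $\R^n$ preserves measure.

\begin{prop}\label{prop:lines}
If $f\in L^1(\R^n)$ and $G=(M^k_\delta f)^{n/\ell}$, then
\[
\int_H\Big(\int_\R G(x+se)^2\,ds\Big)^{1/2}dx\le 4^n\delta^{-1/2}\norm{f}_1^{n/\ell}.
\]
\end{prop}

\begin{proof}
For $1\le j\le n$, let $I_j=\{j,j+1,\ldots,j+\ell-1\}$ modulo $n$, and define
\[
g_j(z)=\delta^{-\ell}\int_{\{y\,:\,d(y_{I_j},z)<2\delta\}}|f(y)|\,dy\quad(z\in\R^{I_j}),
\qquad
F(y)=\prod_{j=1}^n g_j(y_{I_j})^{1/\ell}.
\]
By Fubini's Theorem $\int g_j=4^\ell\norm{f}_1$, so Lemma \ref{lem:holder} gives
\begin{equation}\label{eq:F}
\int_{\R^n}F\le 4^n\norm{f}_1^{n/\ell}.
\end{equation}

Fix $x\in\R^n$ and $r\in[1,2]$, and let $A$ be the least of the averages of $|f|$ over the boxes $S^{I,\sigma}_\delta(x,r)$. Suppose $|t-r|<\delta$. The box with $I=I_j$ and all signs positive has measure at least $\delta^\ell$, and its points $y$ satisfy $d(y_{I_j},(x+te)_{I_j})<2\delta$. Therefore $A\le g_j((x+te)_{I_j})$ for every $j$, and so $A^{n/\ell}\le F(x+te)$. Taking all signs negative, we get $A^{n/\ell}\le F(x-te)$ in the same way. Multiply these two inequalities, integrate over $|t-r|<\delta$ and take the supremum in $r$, to obtain
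\[
2\delta\,G(x)^2\le\int_\R F(x+te)\,F(x-te)\,dt\qquad(x\in\R^n).
\]
Replace $x$ by $x+se$ and integrate in $s$. In the variables $s+t$ and $s-t$ the double integral splits, and we find
\[
2\delta\int_\R G(x+se)^2\,ds\le\frac12\Big(\int_\R F(x+se)\,ds\Big)^2 .
\]
It remains to take square roots, integrate over $x\in H$ and apply \eqref{eq:F}.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The lower bound follows by testing on the function $\1_E$ from Proposition \ref{prop:lower}.

For the upper bound, let first $f\in L^1(\R^n)$ and let $Q$ be a unit cube. For each $x\in H$, the set $\{s:x+se\in Q\}$ has length at most $1$. By Cauchy-Schwarz in $s$, the integral $\int_QG$ is thus at most the left-hand side of Proposition \ref{prop:lines}. Since $n/\ell\ge1$, H\"older's inequality gives
\[
\int_Q M^k_\delta f\le\Big(\int_Q G\Big)^{\ell/n}\le 4^\ell\,\delta^{-\frac{\ell}{2n}}\norm{f}_1 .
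\]
On $Q$ we have $M^k_\delta f=M^k_\delta(f\1_{7Q})$, where $7Q$ is the concentric cube of side $7$, so $\norm{f}_1$ may be replaced by $\int_{7Q}|f|$. Summing over a tiling of $\R^n$ by unit cubes,
\[
\norm{M^k_\delta f}_1\le 7^n4^\ell\,\delta^{-\frac{\ell}{2n}}\norm{f}_1 .
\]
Finally, for $f\in L^p(\R^n)$, H\"older's inequality applied to each average shows that
\begin{equation}\label{eq:power}
(M^k_\delta f)^p\le M^k_\delta(|f|^p).
\end{equation}
Hence $\norm{M^k_\delta f}_p\le 28^{n/p}\,\delta^{-\frac{\ell}{2np}}\norm{f}_p$, and the proof is complete.
\end{proof}

\section{An extension}

This section is not needed for Theorem \ref{thm:main}. Using $n$ diagonals instead of one, as in \cite{Thornton17,Menezes26}, Proposition \ref{prop:lines} also gives off-diagonal bounds. Olivo \cite{Olivo19} proved the following for $p>1$, with a loss of $\delta^\varepsilon$ in the lower bound, and a weak-type estimate for $p=1$.

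\begin{thm}
Let $q^*=\frac{2n^2}{(n-k)(2n-1)}$. If $1\le p\le q\le q^*p<\infty$, then
\[
c_n\,\delta^{\frac{k-n}{2np}}\le \norm{M^k_\delta}_{L^p\to L^q}\le C_n\,\delta^{\frac{k-n}{2np}}.
\]
\end{thm}

\begin{proof}
The lower bound again comes from Proposition \ref{prop:lower}. For the upper bound, Theorem \ref{thm:main} and H\"older's inequality reduce us to $q=q^*p$, and \eqref{eq:power} to $p=1$. With $G=(M^k_\delta f)^{n/\ell}$, we must show that
\[
\norm{G}_{2n/(2n-1)}\le C_n\delta^{-1/2}\norm{f}_1^{n/\ell}.
\]
For $n=1$ this is Proposition \ref{prop:lines}. For $n\ge2$ we use a mixed norm argument in the style of Littlewood's $4/3$ inequality.

By reflection, Proposition \ref{prop:lines} holds with any vector of $\{-1,1\}^n$ in place of $e$. Pass to coordinates $u_1,\ldots,u_n$ in a fixed basis of such vectors, which changes measures by constant factors. Then $h_i=(\int G^2\,du_i)^{1/2}$ is a function of the other $n-1$ coordinates, with integral at most $K=C_n\delta^{-1/2}\norm{f}_1^{n/\ell}$. Reading $0/0$ as $0$, we have almost everywhere
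\[
G^{2n}=P^{\,n-1}\prod_{i=1}^n\frac{G^2}{h_i},\qquad\text{where }P=\prod_{i=1}^n h_i^{1/(n-1)}.
\]
Now $\int G^2/h_i\,du\le K$ by Fubini's Theorem, and $\int P\,du\le K^{n/(n-1)}$ by Lemma \ref{lem:holder} with $n-1$ in place of $\ell$. H\"older's inequality with $2n-1$ equal exponents yields $\int G^{2n/(2n-1)}\,du\le K^{2n/(2n-1)}$, as required.
\end{proof}

\end{document}
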